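\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{opr}{Definition}

\title{Large cliques in diameter graphs in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{diameter graph} of a finite set in $\R^d$ joins the pairs of points at maximum distance. For all $d$ and $l$ with $2d/3<l<d$, and all large $n$, we find the exact maximum number of $l$-cliques in such a graph on $n$ vertices. With $k=d+1-l$, it is the largest product of $k$ positive integers with sum $n+k-1$, at least $k-1$ of which are odd. We describe the extremal sets, prove the same result on spheres of radius greater than $1/\sqrt2$, and show that the formula fails for every $l\le 2d/3$. The case of triangles in $\R^4$ is a theorem of Kupavskii.
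\end{abstract}

\section{Introduction}

How many regular simplices of a given dimension can $n$ points span, if the edges of the simplices must be as long as the diameter of the set? Questions of this kind are closely connected with Borsuk's partition problem, and this one is posed in Kalai's survey \cite{Ka}. For a finite set $X$ of diameter at most 1, let $G(X)$ be the graph on $X$ in which two points are adjacent if their distance is 1. Such graphs are called \textit{diameter graphs}. We write $D_d(l,n)$ for the largest number of $l$-cliques in $G(X)$ over all $n$-point sets $X\subset\R^d$.

The case of edges is classical. We have $D_2(2,n)=n$ by Hopf and Pannwitz \cite{HP}, and $D_3(2,n)=2n-2$ by Gr\"unbaum, Heppes and Straszewicz \cite{Gr,He,St}. For $d\ge4$ the growth is quadratic, as is shown by the Lenz configurations on pairwise orthogonal circles. The asymptotics were found by Erd\H os \cite{Er}, and exact results for large $n$ are due to Swanepoel \cite{Sw}.

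At the other end of the range, Schur, Perles, Martini and Kupitz \cite{Sch} proved that $D_d(d+1,n)=1$, and Schur conjectured that $D_d(d,n)=n$ for $n>d$. After the work in \cite{Sch,MoP,Ku}, the conjecture was settled as follows. Here $S^d_r$ is the $d$-dimensional sphere of radius $r$, with Euclidean distances.

\begin{thm}[Kupavskii, Polyanskii \cite{KP}]\label{thKP}
Let $X$ be a set of $n$ points of diameter at most 1 in $\R^d$, or in $S^d_r$ with $r>1/\sqrt2$. Then any two $d$-cliques of $G(X)$ have at least $d-2$ common vertices, and there are at most $n$ such cliques.
\end{thm}

For $2<l<d$ we know of only one exact result.

\begin{thm}[Kupavskii \cite{Ku}]\label{thKu}
For large $n$, the value of $D_4(3,n)$ is $n(n+2)/4$ if $n$ is even, $(n+1)^2/4$ if $n\equiv1\pmod 4$, and $(n+1)^2/4-1$ if $n\equiv 3\pmod 4$.
\end{thm}

Without the condition on the diameter, Frankl and Kupavskii \cite{FK} gave general upper bounds on the number of congruent simplices. Clemen, Dumitrescu and Liu \cite{CDL} and Clemen and Liu \cite{CL} counted regular simplices with at most $d/2$ vertices.

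In this paper we show that Schur's conjecture and Theorem \ref{thKu} are instances of one formula. Put
$$\Phi_k(n)=\max\{m_1m_2\cdots m_k:\ m_1+\dots+m_k=n+k-1,\ \ m_1,\dots,m_{k-1}\text{ odd}\},$$
where the $m_i$ are positive integers. Then $\Phi_1(n)=n$, and $\Phi_2(n)$ is the function in Theorem~\ref{thKu}. We prove that
$$D_d(l,n)=\Phi_{d+1-l}(n)\qquad\text{for } 2d/3<l<d\text{ and all large }n.$$
For example, the formula of Theorem \ref{thKu} gives $D_d(d-1,n)$ in every dimension $d\ge4$. The bound $2d/3$ is sharp.

Section \ref{sec2} contains the geometric lemmas, which concern circles and spheres. In Section \ref{sec3} we state the main result in full (Theorem \ref{main}) and prove it.

\section{Diameter graphs on circles and spheres}\label{sec2}

The dimension $d$ is fixed, and implicit constants depend only on $d$ unless stated otherwise.

We treat $\R^d$ and large spheres together, in the classical linear model of M\"obius geometry. A \textit{$d$-space} is a real vector space $V$ with a form $\ip{\cdot}{\cdot}$ of signature $(d+1,1)$ and a vector $\omega\ne0$ with $\ip\omega\omega\le0$. Its \textit{points} are the vectors $x$ with $\ip xx=\ip x\omega=1$. The form is positive semidefinite on $\omega^\perp$, and we put
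$$\|x-y\|^2=\tfrac12\ip{x-y}{x-y}=1-\ip xy .$$
If $\omega$ is null, reduction modulo $\omega$ identifies the set of points with $\R^d$. Otherwise, projection to $\omega^\perp$ identifies it with $S^d_r$, where
\begin{equation}\label{radius}
2r^2=1-1/\ip\omega\omega .
\end{equation}
Every radius $r>1/\sqrt2$ arises in this way. The symbol $\dim$ always means linear dimension, so $\dim V=d+2$.

Let $X$ be a finite set of points of diameter at most 1. Then $\ip xy\ge0$ for all $x,y\in X$, and the cliques of $G(X)$ are the orthonormal subsets of $X$. By the edges and cliques of a subspace $U$ we mean those of $G(X\cap U)$. The \textit{defect} of a clique $K$ in a $d$-space is $d+1-|K|$, and $K$ is \textit{full} if its defect is 0. We use the following facts throughout.

\begin{itemize}
\item If $P$ is a positive definite subspace, then $P^\perp$, with the projection of $\omega$, is a $(d-\dim P)$-space. It may be a negative line; then it has no points and the empty clique is full. Theorem \ref{thKP} applies to every $m$-space with $m\ge1$, trivially for $m=1$.
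\item The span of a clique contains no other point of $X$. Indeed, the coordinates of a point of $X$ in this span are nonnegative, and both their sum and the sum of their squares are 1.
\item If $\nu\ne0$ is null and $\nu^\perp$ contains points, then they form a $(d-1)$-dimensional sphere of radius $1/\sqrt2$. To see this, subtract $\nu/\ip\nu\omega$ from them.
\item Three distinct points span a subspace of dimension 3, which we call a \textit{circle}. (A line is a circle of infinite radius.) A circle is \textit{small} if it is positive definite, that is, if its radius is less than $1/\sqrt2$. Any other circle is degenerate or has signature $(2,1)$.
\item A point is \textit{tied} to a circle $C$ if it is not orthogonal to $C$. Such a point has at most two neighbors on $C$. In particular, this holds for the points of $C$.
\item Let $e_C$ be the number of edges on a circle $C$. Then $e_C\le|X\cap C|$, and a nonempty set $X\cap C$ gives equality only if it is a regular polygon with an odd number of vertices. If $e_C\ge2$, then $C$ is small. See \cite[Lemma 7]{Sw} and its proof.
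\end{itemize}

Let $Q$ be a full clique. Choose $\theta\perp Q$ with $\ip\theta\theta=-1$ and $c=\ip\omega\theta>0$. Then $\omega=\sum_{q\in Q}q-c\theta$, so $c^2\ge|Q|$. For $y\in X$ put $y_q=\ip yq\in[0,1]$ and $\tau_y=\ip y\theta$. We have
\begin{equation}\label{coord}
y=\sum_{q\in Q}y_qq-\tau_y\theta,\qquad \sum_q y_q^2=1+\tau_y^2,\qquad \sum_q y_q=1+c\tau_y .
\end{equation}
The last two equalities give $\tau_y\ge0$, and so $\tau_y>0$ for $y\notin Q$. The first part of the next lemma is the result of \cite{Sch} mentioned above.

\begin{lem}\label{lfull}
A space has at most one full clique. In a $2$-space, a triangle and an edge always have a common vertex.
\end{lem}
\begin{proof}
Let $\sigma,\sigma'$ be the sums of the vertices of two full cliques $Q,Q'$. As $\sigma-\sigma'\perp\omega$, we have $\ip\sigma{\sigma'}\le|Q|$. But $\ip\sigma{\sigma'}=\sum_{y\in Q'}(1+c\tau_y)$, so $Q'=Q$.

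Now let $|Q|=3$, and let $y,z\notin Q$. Arrange their coordinates as $y_1\ge y_2\ge y_3$ and $z_1\ge z_2\ge z_3$. By \eqref{coord}, $y_2+y_3\ge c\tau_y$ and $z_2+z_3\ge c\tau_z$. By the rearrangement inequality,
$$\sum_qy_qz_q\ge y_2z_3+y_2z_2+y_3z_2\ge\tfrac34(y_2+y_3)(z_2+z_3)\ge\tfrac94\tau_y\tau_z .$$
Hence $\ip yz=\sum_q y_qz_q-\tau_y\tau_z>0$.
\end{proof}

A circle is \textit{heavy} if it has at least $N$ edges, where $N=N(d)$ is a sufficiently large constant. A heavy circle is small, contains no triangle, and has at least $N/3$ pairwise disjoint edges.

\begin{lem}\label{linside}
Let $T$ be a family of pairwise orthogonal heavy circles, and let $Q$ be a full clique of $T^\perp$. Then no point $y\in (X\cap T^\perp)\setminus Q$ belongs to a clique of size $|Q|+2|T|$.
\end{lem}
\begin{proof}
In this proof $o(1)$ refers to $N\to\infty$. Suppose that the edges of $C\in T$ subtend the angle $\pi-\varphi$. If $ab$ is an edge, then the open arc of angular length $2\varphi$ centered opposite to $a$ misses $X$ and ends at $b$. So at least $N$ points are ends of gaps of length at least $2\varphi$, and $\varphi\le2\pi/N$. Thus $C$ has radius $1/2+o(1)$. As in \eqref{radius}, the projection of $\omega$ to $C$ has squared norm $2+o(1)$.

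Add to $Q$ one edge from each circle of $T$. Let $K$ be the resulting clique and $\sigma$ the sum of its vertices. Take $\theta$ and $c$ as in \eqref{coord} for the space $T^\perp$. Then
$$\omega=\sigma+\rho-c\theta,\qquad\text{where } \rho\perp K,\quad\rho\perp\theta,\quad\ip\rho\rho=o(1).$$
For $x\in K$ and $w\in X$, the vectors $\rho-\ip\rho\rho x$ and $w-x$ lie in $\omega^\perp$. The Cauchy--Schwarz inequality for them gives $\ip\rho w=o(1)$.

Suppose that $y$ lies in a clique $K'$ of size $|K|$. Then $Q\ne\emptyset$, so $c\ge1$. Put $\tau_w=\ip w\theta$. For $w\in K'\setminus\{y\}$, the equality $\ip yw=0$ reads
\begin{equation}\label{yw}
\sum_{q\in Q}y_q\ip qw=\tau_y\tau_w ,
\end{equation}
so $\tau_w\ge0$. Let $\sigma'$ be the sum of the vertices of $K'$ and $h=\sigma'-\sigma$. From $\ip\omega h=0$ and $\ip\sigma h=-\ip hh/2$ we get
$$\tfrac12\ip hh+c\sum_{w\in K'}\tau_w=\ip\rho{\sigma'}=o(1).$$
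Both terms on the left are nonnegative, so both are $o(1)$. The numbers $\ip xh$, $x\in K$, have sum $o(1)$, and by Cauchy--Schwarz in $\omega^\perp$ they differ by $o(1)$. Hence $\ip q{\sigma'}=1+o(1)$ for all $q\in Q$.

Let $q_0$ be a vertex of $Q$ nearest to $y$. For $q\ne q_0$ we have $\|y-q\|\ge1/2$, that is, $y_q\le3/4$. Also $\sum_{q\ne q_0}y_q\ge c\tau_y$ by \eqref{coord}. Summing \eqref{yw} over $w$, we obtain
$$\bigl(\tfrac14-o(1)\bigr)c\tau_y\le\sum_{q\ne q_0}y_q\bigl(\ip q{\sigma'}-y_q\bigr)\le o(1)\,\tau_y ,$$
which is impossible since $\tau_y>0$.
\end{proof}

Next we describe the cliques of defect 1.

\begin{opr}
Let $V'\subset V$ be an $m$-space, $m\ge1$. We denote by $Y(V')$ the union of its cliques of defect 1. The space $V'$ has \textit{type B} if it contains a clique $Q$ of defect 3 such that the $2$-space $W=V'\cap Q^\perp$ has $d+2$ pairwise disjoint edges. Otherwise it has \textit{type A}.
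\end{opr}

\begin{lem}\label{ltypes}
Let $Y=Y(V')$.
\begin{enumerate}
\item In type B, every clique of defect at most 1 consists of $Q$ and an edge of $W$. In particular, $Q$ is unique, $W$ has no triangle, and $Y\subset Q\cup W$.
\item In type A, there is a set $S$ of $O(1)$ points such that $Y\setminus S$ is independent, and each of its points lies on a circle $V'\cap Q^\perp$, where $Q\subset S$ is a clique of defect 2. These circles are not small.
\item In both types, $G(Y)$ has $O(|Y|+1)$ cliques.
\end{enumerate}
\end{lem}
\begin{proof}
We work inside $V'$.

1. A clique $K$ of defect at most 1 misses some edge $E$ of $W$. Theorem \ref{thKP}, applied to $Q\cup E$ and an $m$-subset of $K$, gives $Q\subset K$. By Lemma \ref{lfull}, $K\setminus Q$ is not a triangle.

2. If $m=1$, then $V'$ is a circle with at most one edge, and the claim is clear. Let $m\ge2$ and $Y\ne\emptyset$. For every clique $Q$ of defect 3, the edges of $Q^\perp$ can be covered by $O(1)$ vertices. Fix a clique $K_0$ of defect 1, and let $S_0$ consist of $K_0$ and these covers for all $Q\subset K_0$ of defect 3. By Theorem \ref{thKP}, each clique of defect 1 has at most one vertex outside $S_0$. So each $y\in Y\setminus S_0$ is orthogonal to a clique $Q_y\subset S_0$ of defect 2.

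If two such points $y,y'$ are adjacent, then $|Q_y\cap Q_{y'}|\ge m-2$, again by Theorem \ref{thKP}. Thus $yy'$ is an edge of $Q^\perp$ for some $Q\subset S_0$ of defect 3. We obtain $S$ by adding to $S_0$ the covers for all these $Q$.

3. In type A this follows from part 2. In type B it follows from part 1, since a subset of $W$ has no more edges than points.
\end{proof}

\begin{lem}\label{lorth}
Let $V'$ have type B, let $\Gamma\subset W$ be a circle that is not small, and put $Z=V'\cap\Gamma^\perp$. Then $\dim Z=|Q|+1$, and there is an orthonormal set $Q^*\subset Z$, spanning $Z$ modulo its radical, such that $\ip yq\ge0$ for all $q\in Q^*$ and $y\in X\cap\Gamma^\perp$.
\end{lem}
\begin{proof}
The subspace $Z$ is the orthogonal sum of $\spn Q$ and the line $W\cap\Gamma^\perp$. If $\Gamma$ is degenerate, this line is null and we take $Q^*=Q$. Otherwise the line is positive. As $\Gamma$ has at most one edge, there is a point $z\in (X\cap W)\setminus\Gamma$. We add to $Q$ the normalized projection of $z$ to the line.
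\end{proof}

\begin{lem}\label{lframes}
Let $T,T'$ be two families of the same size, each consisting of pairwise orthogonal heavy circles, with $d-3|T|\ge1$. If some $C'\in T'$ is orthogonal to all circles of $T$, then $|Y(T^\perp)\cap Y(T'^\perp)|=O(1)$.
\end{lem}
\begin{proof}
Suppose the intersection is large. By the pigeonhole principle, three of its points span a circle $\Gamma$ orthogonal to cliques $Q\subset T^\perp$ and $Q'\subset T'^\perp$ as in Lemma \ref{ltypes}. These cliques have defect 2 in type A and defect 3 in type B. The circle $C'$ lies in $Z=T^\perp\cap\Gamma^\perp$.

If $T^\perp$ has type A, then $Z=\spn Q$, which has too few points of $X$ to contain $C'$. So $T^\perp$ has type B.

Suppose $\Gamma$ is not small. By Lemma \ref{lorth}, two points of $X\cap Z$ are adjacent exactly when their supports in $Q^*$ are disjoint. Some three endpoints of edges of $C'$ have the same support. They then have a common neighbor on $C'$, which is impossible.

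Suppose $\Gamma$ is small. Then $Q$ is full in $Z$. Any edge of $C'$, together with $Q'$ and edges of the other circles of $T'$, forms a clique of size at least $|Q|+2|T|$ in $\Gamma^\perp$. This contradicts Lemma \ref{linside} in the space $\Gamma^\perp$.
\end{proof}

The last two lemmas of this section deal with points that are tied to a heavy circle.

\begin{lem}\label{ltied}
Let $C$ be a heavy circle, and let $B$ be a clique such that the projections of its vertices to $C^\perp$ have pairwise nonnegative products. Then at most two vertices of $B$ are tied to $C$.
\end{lem}
\begin{proof}
Suppose $z_1,z_2,z_3\in B$ are tied to $C$. Choose an edge $ab$ of $C$ that avoids their at most six neighbors on $C$. Then all $\ip{z_i}a$ and $\ip{z_i}b$ are positive. Complete $a,b$ to an orthonormal basis $a,b,u$ of $C$. Now $\ip{z_i}{z_j}=0$ forces $\ip{z_i}u\ip{z_j}u<0$ for all three pairs, which is impossible.
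\end{proof}

Let $C$ be a heavy circle in a $d$-space, $d\ge4$, and suppose that $C^\perp$ has type B, with $Q$ and $W$ as above. A clique is \textit{special} if it has the form $Q\cup E\cup E'$, where $E$ is an edge on a small circle $\Gamma\subset W$, and $E'$ is an edge of the $2$-space $Q^\perp\cap\Gamma^\perp$ that does not lie on $C$. If $C^\perp$ has type A, no clique is special.

\begin{lem}\label{lspecial}
Let $C$ be a heavy circle in a $d$-space, $d\ge4$, and put $Y=Y(C^\perp)$. Let $A\subset X$ contain a point $z\notin C$ that is tied to $C$. Then all but $O(1)$ of the cliques $K$ of defect at most 2 with $K\setminus Y=A$ are special.
\end{lem}
\begin{proof}
Otherwise the Erd\H os--Rado lemma \cite{ER} gives a large sunflower of non-special cliques of equal size. Its kernel $B$ contains $A$, and its petals are disjoint nonempty subsets of $Y$.

If $C^\perp$ has type A, discard the petals that meet the set $S$ of Lemma \ref{ltypes}. The remaining ones are single points, and three of them lie on one circle $C^\perp\cap Q^\perp$. Put $Z=\spn Q$. Then $B\subset C\oplus Z$ and $|B|\ge|Q|+2$.

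If $C^\perp$ has type B, our cliques have at least $|Q|+4$ vertices. Discard the petals that meet $Q$. The remaining ones are points or edges of $W$, and their span $U$ is either $W$ or a circle. If $U$ is a small circle, then the space $U^\perp$ has type B with the same $Q$, because $U^\perp\cap Q^\perp$ contains $C$. The clique $B$ has defect at most 1 in $U^\perp$, so it consists of $Q$ and an edge. Then the petals are edges and our cliques are special, contrary to their choice. So $U$ is not a small circle. Put $Z=C^\perp\cap U^\perp$. If $U=W$, then $Z=\spn Q$ and $|B|\ge|Q|+2$. If $U$ is a circle, it has at most one edge, so the petals are points and $|B|\ge|Q|+3$.

In all cases $B\subset C\oplus Z$ and $|B|\ge\dim Z+2$. The projections of the vertices of $B$ to $Z$ have nonnegative products; in the last case this is Lemma \ref{lorth}. By Lemma \ref{ltied}, at least $\dim Z$ vertices of $B$ lie in $Z$. They form an orthonormal basis of $Z$, and $z$ is orthogonal to them. Thus $z\in C$, a contradiction.
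\end{proof}

\section{Diameter graphs in $\R^d$}\label{sec3}

We can now state the main result.

\begin{thm}\label{main}
Let $2\le k\le d$ and $l=d+1-k$.
\begin{enumerate}
\item If $l>2d/3$, that is, $d\ge3k-2$, then $D_d(l,n)=\Phi_k(n)$ for all $n\ge n_0(d)$. The maximum is the same on every sphere $S^d_r$ with $r>1/\sqrt2$.
\item For these $l$ and $n$, every extremal set consists of $k-1$ regular polygons of diameter 1 and odd order, lying on a family $T$ of pairwise orthogonal circles, and of a set $Y\subset T^\perp$. In $T^\perp$, the set $Y$ spans a full clique and exactly $|Y|$ cliques of defect 1.
\item If $l\le2d/3$, then $D_d(l,n)=o(\Phi_k(n))$.
\end{enumerate}
\end{thm}

\textbf{Remark.} Part 3 only serves to show that the range in part 1 cannot be extended. We do not determine the exact values for $l\le2d/3$, and the proof gives no explicit $n_0(d)$.

\medskip
Choosing the $m_i$ within $O(1)$ of their mean, we see that
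\begin{equation}\label{phi}
\Phi_k(n)=(n/k)^k+(k-1)(n/k)^{k-1}+O(n^{k-2}).
\end{equation}
Subsection \ref{s31} gives the lower bound. For the upper bound we follow the same broad plan as \cite{Sw,Ku}: first find the approximate structure of an extremal set, then remove the exceptional points. The main difficulty is that in general there are only $o(n^l)$ cliques, so Tur\'an-type theorems cannot be applied to them directly. In Subsections \ref{s32}--\ref{s34} we encode them by a dense $k$-uniform hypergraph. The exact count is in Subsection \ref{s35}.

\subsection{The extremal configurations}\label{s31}

Let $d'=d-3(k-1)\ge1$, and let $m_1,\dots,m_k$ attain $\Phi_k(n)$. For large $n$ all the $m_i$ are large. For $i<k$, a regular $m_i$-gon of diameter 1 has $m_i$ edges and circumradius less than $1/\sqrt2$. By \eqref{radius}, it can be realized in a positive definite space $C_i$ of dimension 3 with a suitable vector $\omega_i$. Take the orthogonal sum of $C_1,\dots,C_{k-1}$ and a $d'$-space $V'$ with vector $\omega'$, and put $\omega=\omega'+\sum\omega_i$. We can choose $\ip{\omega'}{\omega'}<0$ so that $\ip\omega\omega$ takes any given nonpositive value. So the sum is $\R^d$ or any given sphere $S^d_r$ with $r>1/\sqrt2$.

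In $V'$ we use the standard example for Schur's conjecture. Take a full clique $Q\cup\{a,b\}$, and add points on the shorter arc $ab$ of the circle $V'\cap Q^\perp$, until the resulting set $Y$ has $m_k-k+1$ points. It has diameter 1 and $|Y|$ cliques of defect 1.

The union of $Y$ and the polygons has $n$ points and diameter 1. We get an $l$-clique by taking an edge of each polygon and a clique of defect 1 in $Y$. We also get one by taking a vertex of one polygon, an edge of each of the others, and the full clique of $Y$. In total this gives $m_1\cdots m_{k-1}(|Y|+k-1)=\Phi_k(n)$ cliques.

Unlike in the usual Lenz configurations, the circles here have different centers. Orthogonal circles with different centers in $\R^7$ also appear in \cite{CL}.

\subsection{Nearby cliques}\label{s32}

For an ordered clique $x=(x_1,\dots,x_l)$ and $I\subset[l]$, write $x_I=(x_i)_{i\in I}$. Note that the next lemma allows $r=1/\sqrt2$.

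\begin{lem}\label{lkeys}
Let $X$ have diameter at most 1 and lie in $\R^d$, or in $S^d_r$ with $r\ge1/\sqrt2$. Let $k=d+1-l\ge0$. The ordered $l$-cliques can be split into $O(1)$ classes, each with the following properties.
\begin{enumerate}
\item Any two members $x,y$ differ in at most $2k$ positions, and $x_i\ne y_j$ for $i\ne j$.
\item For every $A\subset[l]$ there is $I\subset A$ with $|I|\le k$ such that $x_I$ determines $x_A$ within the class.
\end{enumerate}
In particular, there are $O(|X|^k)$ such cliques.
\end{lem}
\begin{proof}
Here we use ordinary Euclidean coordinates, with the sphere centered at the origin. Cut $X$ into $O(1)$ cells of diameter at most $\eps$, where $\eps=\eps(d)$ is small. Let $F$ be the family of cliques whose vertices lie in a given sequence of cells.

For $x,y\in F$ put $\delta_i=y_i-x_i$. For $i\ne j$ the numbers
$$\alpha_{ij}=1-\|y_i-x_j\|^2=-2\delta_i\cdot(x_i-x_j)-\|\delta_i\|^2$$
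are nonnegative, and $\|y_i-y_j\|=1$ gives $\alpha_{ij}+\alpha_{ji}=-2\delta_i\cdot\delta_j$. Therefore
$$\delta_i\cdot\delta_j\le0\qquad\text{and}\qquad\delta_i\cdot(x_i-x_j)=O(\eps\|\delta_i\|).$$
On the sphere we also have $\delta_i\cdot x_i=-\|\delta_i\|^2/2$.

Fix $z\in F$. Let $L$ be spanned by the vectors $z_j-z_1$, $j>1$, in the case of $\R^d$, and by $z_1,\dots,z_l$ in the case of the sphere. The Gram matrix of these vectors has all eigenvalues at least $1/2$, and their products with $\delta_i$ are $O(\eps\|\delta_i\|)$. So a nonzero $\delta_i$ makes an angle $O(\eps)$ with $L^\perp\cong\R^k$. Let $p$ be the projection to $L^\perp$. We have shown:
\begin{quote}
$(*)$ if $\delta_i\ne0$, then $p(\delta_i)\ne0$, and the angle between two nonzero vectors $p(\delta_i)$, $p(\delta_j)$ with $i\ne j$ is at least $\pi/2-O(\eps)$.
\end{quote}
There are at most $2k$ unit vectors in $\R^k$ with pairwise nonpositive products \cite{Ra}. By compactness, $(*)$ gives part 1 if $\eps$ is small.

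Fix a small $\eta=\eta(d)$. Call a point $b$ of a finite set in $\R^k$ a \textit{middle} point if $\angle abc>\pi-\eta$ for some $a,c$ in the set. Every large set has a middle point \cite{EF}: order the set, color the pairs by their approximate direction, and take a monochromatic triangle. Hence all but $O(1)$ points of any finite set are middle points.

Let $x\in F$ and $|I|=k+1$. For $i\in I$ put
$$S_i=\{p(y_i):\ y\in F,\ y_{I\setminus\{i\}}=x_{I\setminus\{i\}}\}.$$
We claim that $p(x_i)$ is not a middle point of $S_i$ for some $i\in I$. Otherwise, for each $i\in I$ there are cliques $y^{i,+},y^{i,-}\in F$ that agree with $x$ on $I\setminus\{i\}$, and a unit vector $u_i$ such that the directions of $p(y_i^{i,\pm}-x_i)$ are within $\eta$ of $\pm u_i$. Apply $(*)$ to the pairs $y^{i,\pm},y^{j,+}$ in positions $i$ and $j$. This gives $|u_i\cdot u_j|=O(\eps+\eta)$ for $i\ne j$, which is impossible for $k+1$ unit vectors in $\R^k$.

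Thus, for some $i\in I$, the vertex $x_i$ is one of $O(1)$ points determined by $F$ and $x_{I\setminus\{i\}}$. Given $A$, delete indices from it in this way until at most $k$ remain. At each step record $I$, $i$, and which of the $O(1)$ points $x_i$ is. The record and the remaining vertices determine $x_A$. Splitting $F$ according to the records for all $A$ proves part 2.
\end{proof}

\subsection{Typical cliques}\label{s33}

From now on $|X|=n$ and $k\ge2$. Given $\delta>0$, call a circle \textit{rich} if it has at least $\delta n$ edges. A \textit{frame} is a family of $k-1$ pairwise orthogonal rich circles. A clique of defect $k$ is \textit{standard} if, for some frame $T$, it consists of an edge from each circle of $T$ and a clique in $T^\perp$. The latter clique then has defect 1 in $T^\perp$.

\begin{lem}\label{lstandard}
For every $\eps>0$ there is $\delta>0$ such that, for large $n$, all but at most $\eps n^k$ cliques of defect $k$ are standard. If $l<2k-1$, there are only $o(n^k)$ cliques of defect $k$.
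\end{lem}

Since $l<2k-1$ is equivalent to $l\le2d/3$, this contains part 3 of Theorem \ref{main}.

\begin{proof}
Consider a sequence of sets with $n\to\infty$, and families $F$ of $\Omega(n^k)$ ordered $l$-cliques in them. In this proof the constants in $\Omega$ may depend on the sequence. It is enough to show that $l\ge2k-1$ and that, along a subsequence, $F$ has a standard member for some fixed $\delta>0$. We may pass to subsequences and to subfamilies of size $\Omega(n^k)$. ``Almost all'' means all but $o(n^k)$.

By Lemma \ref{lkeys}, we may assume that $F$ lies in one class and that $x_1,\dots,x_k$ determine $x\in F$. Applying the same lemma to spheres of radius $1/\sqrt2$, we also get:
\begin{equation}\label{null}
\text{if $\nu\ne0$ is null, then only $O(n^{k-1})$ members of $F$ lie in $\nu^\perp$.}
\end{equation}

\textbf{Step 1.} Among all subsequences and all choices of subspaces $U_1,\dots,U_l$ such that $\Omega(n^k)$ members satisfy $x_j\in U_j$ for all $j$, take one with $\sum\dim U_j$ minimal. Keep only these members. By minimality, $U_j$ is spanned by points, and any given proper subspace of $U_j$ contains $x_j$ for only $o(n^k)$ members, uniformly in the subspace.

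If $\dim U_j=1$, then $x_j$ is constant. Otherwise we say that position $j$ is \textit{moving}. In that case each value of $x_j$ is taken $o(n^k)$ times, so $\dim U_j\ge3$. Positions $1,\dots,k$ are moving. Some two members differ in all moving positions, so the number $\mu$ of these positions is at most $2k$. All moving vertices lie in the orthogonal complement $V'$ of the constant ones, and
$$\dim V'=\mu+k+1\le3k+1.$$

\textbf{Step 2.} For $i\le k$, let $A_i$ be the set of values of $x_i$ taken at least $\gamma n^{k-1}$ times. If the constant $\gamma>0$ is small, we may keep only the members with $x_i\in A_i$ for all $i\le k$. A proper subspace of $U_i$ contains $o(n)$ points of $A_i$. So a point that is not orthogonal to $U_i$ has $o(n)$ neighbors in $A_i$.

If $U_j\not\perp U_i$, then $x_j\not\perp U_i$ for almost all members. For distinct $i,j\le k$ this would give $|F|=o(n^k)$. Hence $U_1,\dots,U_k$ are pairwise orthogonal. Moreover,
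\begin{equation}\label{one}
\text{if $i\ne i'$, $i,i'\le k<j$, and $U_i$ is a circle, then $U_j\perp U_i$ or $U_j\perp U_{i'}$.}
\end{equation}
Indeed, otherwise we count almost all members by choosing $x_j$, then $x_i$, then $x_{i'}$, and then the rest of $x_1,\dots,x_k$. This gives $n\cdot2\cdot o(n)\cdot n^{k-2}=o(n^k)$.

\textbf{Step 3.} The sum $U_1+\dots+U_k$ is direct. Suppose that $u_1+\dots+u_k=0$ nontrivially, with $u_i\in U_i$. Each $u_i$ is orthogonal to all of $U_1,\dots,U_k$. So the $u_i$ are multiples of one null vector $\nu\ne0$, and $\nu$ lies in at least two of these subspaces. The images of $U_1,\dots,U_k$ in the Euclidean space $(V'\cap\nu^\perp)/\R\nu$ are pairwise orthogonal, and this space has dimension at most $3k-1$. Hence one image has dimension at most 2, and the corresponding $U_i$ is a circle containing $\nu$. Apply \eqref{one} to it and to another $U_{i'}$ containing $\nu$. We find that every $U_j$ is orthogonal to $\nu$, contrary to \eqref{null}.

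It follows that $3k\le\dim V'$, so $l\ge\mu\ge2k-1$. Also, all of $U_1,\dots,U_k$ except at most one are circles, and $L=V'\cap(U_1+\dots+U_k)^\perp$ has dimension at most 1.

\textbf{Step 4.} Let $j>k$ be a moving position. Since $U_j\not\subset L$, by \eqref{one} there is exactly one $i\le k$ with $U_j\not\perp U_i$. We call $j$ a \textit{partner} of $i$. Both $U_i$ and $U_j$ lie in
$$\widetilde U_i=V'\cap\Bigl(\sum_{i'\le k,\ i'\ne i}U_{i'}\Bigr)^\perp .$$
As $\dim\widetilde U_i\le4$, the points of $\widetilde U_i$ embed isometrically in $\R^3$. If $i$ had two partners, two members that differ in all moving positions would give disjoint triangles there, contrary to Theorem \ref{thKP}. So each $i$ has at most one partner.

We claim that for at least $k-1$ indices $i\le k$, the subspace $U_i$ is a circle and $i$ has a partner $j$ with $U_j\subset U_i$. If $\mu=2k-1$, this is clear, because $\widetilde U_i=U_i$ is a circle for all $i$.

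Let $\mu=2k$, so that every $i$ has a partner $j(i)$. For a member $x$, the subspaces $U_i+\R x_{j(i)}$ are pairwise orthogonal. If their sum is not direct, then, as in Step 3, some nonzero null vector of $V'$ is orthogonal to all of them. This vector spans $L$ and is orthogonal to all vertices of $x$. By \eqref{null}, the sum is therefore direct for almost all members, and then at most one summand has dimension greater than 3. On the other hand, if $U_{j(i)}\not\subset U_i$, then $x_{j(i)}\notin U_i$ for almost all members. The claim follows.

Each member has an edge on each of these $k-1$ circles, and its other vertices are orthogonal to them. Each circle has $\Omega(n)$ edges, because $x_i$ takes $\Omega(n)$ values. So the members are standard.
\end{proof}

\subsection{Nearly extremal sets}\label{s34}

Two vertices of a hypergraph are \textit{joined} if they lie in a common edge. A \textit{fan} consists of an edge and a vertex outside it that is joined to all its vertices. The Tur\'an problem for fans was solved by Mubayi and Pikhurko \cite{MuP}. We include a short proof of the form we need, using Erd\H os's maximum degree argument.

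\begin{lem}\label{lfan}
A $k$-uniform hypergraph $H$ on $n$ vertices without fans has at most $(n/k)^k$ edges. If it has $(1-o(1))(n/k)^k$ edges, then its vertices can be split into parts $A_1,\dots,A_k$ of size $n/k+o(n)$ so that all but $o(n^k)$ transversals are edges.
\end{lem}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $v$ have maximum degree, let $B$ be the set of vertices joined to $v$, and let $A_1\ni v$ be its complement. Every edge meets $A_1$, and links have no fans. Hence
$$|H|\le\sum_{u\in A_1}\deg u\le|A_1|\Bigl(\frac{|B|}{k-1}\Bigr)^{k-1}\le(n/k)^k .$$
In the case of near equality, $|A_1|=n/k+o(n)$, and only $o(n^k)$ edges meet $A_1$ more than once. So the link of some $u\in A_1$, restricted to $B$, is nearly extremal. Let $A_2,\dots,A_k$ be its parts.

All but $o(n)$ vertices $a\in B$ have the following property: more than half of the transversals through $u$ and $a$ are edges. Two such vertices $a,a'$ in the same part lie in edges $E\cup\{a\}$ and $E\cup\{a'\}$ for some $E$. Since there are no fans, they are not joined. Thus all but $o(n^k)$ edges are transversals, and the lemma follows.
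\end{proof}

From now on $d\ge3k-2$. For a frame $T$, put $Y_T=Y(T^\perp)$, and let $f(T)$ be the number of cliques of defect 1 in $T^\perp$. By Theorem \ref{thKP}, $f(T)\le|Y_T|$.

\begin{lem}\label{lstab}
Consider a sequence of sets with at least $(1-o(1))(n/k)^k$ cliques of defect $k$. Along a subsequence, there is a family $T=\{C_1,\dots,C_{k-1}\}$ of pairwise orthogonal circles such that all the numbers $e_{C_i}$, $|X\cap C_i|$ and $|Y_T|$ are $n/k+o(n)$.
\end{lem}
\begin{proof}
Let $\delta\to0$ so slowly that $\delta n\to\infty$ and all the terms $O_\delta(1)$ below are $o(n)$. By Lemma \ref{lstandard}, all but $o(n^k)$ cliques are standard. Two circles share at most two points, so there are $O_\delta(1)$ rich circles. For each rich circle $C$ choose a set $R_C$ of endpoints of its edges, so that these sets are disjoint and $e_C-O_\delta(1)\le|R_C|\le e_C$. Let $R$ be their union.

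\textbf{The hypergraph.} A \textit{full frame} is a family of $k$ pairwise orthogonal rich circles whose orthogonal complement has a full clique. A circle $C$ \textit{completes} a frame $T$ if $T\cup\{C\}$ is a full frame. For rich $C$, this happens exactly when $T^\perp$ has type B and $C\subset W$. By Lemma \ref{ltypes}, every other rich circle contains $O(1)$ points of $Y_T$. Put
$$f'(T)=f(T)-\sum_{C\text{ completes }T}e_C .$$
Up to $O_\delta(1)$, this is the number of cliques of defect 1 in $T^\perp$ that do not come from edges of completing circles. Since $f(T)\le|Y_T|$, we can choose $Y'_T\subset Y_T\setminus R$ of size $f'(T)+O_\delta(1)$.

Define a $k$-uniform hypergraph $H$ on $X$ with two kinds of edges:
\begin{itemize}
\item transversals of the sets $R_C$, where $C$ runs over a full frame;
\item transversals of $Y'_T$ and the sets $R_C$, $C\in T$, where $T$ is a frame.
\end{itemize}
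The full clique of a full frame is unique by Lemma \ref{lfull}. So the number of standard cliques is at most $|H|+o(n^k)$.

Now mark the vertices of the full cliques of all full frames, and the points of all intersections $Y_T\cap Y_{T'}$ to which Lemma \ref{lframes} applies. There are $O_\delta(1)$ marked points. Delete the edges of $H$ through them.

The remaining hypergraph has no fans. Indeed, suppose $v$ is joined to all vertices of an edge. If the edge comes from a full frame, then $v$ is orthogonal to all its circles. Also $v$ is unmarked and belongs to an $l$-clique, contrary to Lemma \ref{linside}. If the edge comes from a frame $T$ and a point $y\in Y'_T$, then $v\in R_{C'}$ for a circle $C'$ of a frame $T'$ with $y\in Y'_{T'}$. As $v$ is joined to the other vertices of the edge, $C'$ is orthogonal to all circles of $T$. Then $y$ is marked, a contradiction.

\textbf{The parts.} Let $A_1,\dots,A_k$ be given by Lemma \ref{lfan}. Write $A\approx A'$ if two sets differ in $o(n)$ points. Two points outside $R$ are never joined, so along a subsequence we may assume that $|A_i\setminus R|=o(n)$ for $i<k$.

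All but $o(n^{k-1})$ transversals of $A_1,\dots,A_{k-1}$ lie in $R$ and form edges with all but $o(n)$ points of $A_k$. Call these transversals \textit{typical}. A typical transversal determines a frame $T$. Its link lies in $Y_T$ and has size at most $f(T)+o(n)$. Also, joined points are adjacent in $G(X)$, while $G(Y_T)$ has only $O(n)$ edges by Lemma \ref{ltypes}. It follows that
\begin{equation}\label{typical}
Y_T\approx A_k,\qquad f(T)=n/k+o(n).
\end{equation}
If for each $i<k$ we have $A_i\approx R_{C_i}$ with a single circle $C_i$, we are done, since the circles and $Y_T$ are disjoint.

Suppose instead that, along a subsequence, every $R_C$ misses $\Omega(n)$ points of $A_1$. We show that $A_k\approx R_\Gamma$ for a single circle $\Gamma$. There are two typical transversals whose frames are $T=T_0\cup\{C\}$ and $T'=T_0\cup\{C'\}$, with $C\ne C'$. By \eqref{typical}, $Y_T\approx Y_{T'}$, so $C'\not\perp C$ by Lemma \ref{lframes}. Choose an edge $E'$ of $C'$ with both ends outside $C\cup C^\perp$, and let $z\in E'$.

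We work in the space $T_0^\perp$. For each clique $K$ of defect 1 in $T'^\perp$, the clique $K\cup E'$ has defect 2. By part 2 of Lemma \ref{lkeys}, applied in $T'^\perp$, the set $K\setminus Y_T$ takes $O(|Y_{T'}\setminus Y_T|+1)=o(n)$ values. By Lemma \ref{lspecial}, all but $o(n)$ of the cliques $K\cup E'$ are special with respect to $C$. For these, $K=Q\cup E$, where $E$ is an edge on a circle $\Gamma\subset W\cap z^\perp$.

Since $z\perp Q$ and $z\notin C$, we have $z\not\perp W$. Thus $\Gamma=W\cap z^\perp$ is the same for all these $K$, and it has at least $f(T')-o(n)$ edges. So $\Gamma$ is rich and $R_\Gamma\approx Y_T\approx A_k$.

Now all $k$ parts lie in $R$ up to $o(n)$ points, so any two of them can play the roles of $A_1$ and $A_k$. The argument above shows that, along a subsequence, at most one part fails to be of the form $R_C$ up to $o(n)$ points. We take this part as $A_k$, and we are done as before.
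\end{proof}

\subsection{Number of cliques}\label{s35}

We now prove parts 1 and 2 of Theorem \ref{main}. Take a sequence of sets $X$ in $d$-spaces, with $n\to\infty$, each having at least $\Phi_k(n)$ cliques of defect $k$. It is enough to show that, along a subsequence, there are exactly $\Phi_k(n)$ such cliques and $X$ has the form described in part 2.

Take $T$ from Lemma \ref{lstab}. Put $n_i=|X\cap C_i|$, $e_i=e_{C_i}$, $Y=Y_T$ and $f=f(T)$. Let $g\in\{0,1\}$ be the number of full cliques in $T^\perp$. Let $X_0$ be the set of points of $X$ outside $Y$ and the circles, and put $s=|X_0|=o(n)$.

We need two observations. The first follows from part 2 of Lemma \ref{lkeys}.
\begin{quote}
(i) Let $X',Y'\subset X$ be disjoint, let $|X'|=s'\ge1$, and suppose that $G(Y')$ has $O(m)$ cliques, $m\ge1$. In any space $V'\subset V$, the cliques of defect at most $t$, where $t\ge1$, have $O(s'^{\,t}+s'^{\,t-1}m)$ different intersections with $X'\cup Y'$.
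\end{quote}
For the second, let $S$ be a family of pairwise orthogonal heavy circles and $K$ a clique of defect $k$. Let $J$ be the set of circles $C\in S$ such that some vertex of $K\setminus C$ is tied to $C$. Obtain $K_J$ from $K$ by deleting its vertices on the circles of $S\setminus J$.
\begin{quote}
(ii) The clique $K_J$ lies in $(S\setminus J)^\perp$. Its defect there is at most $k-|S|+|J|$, with equality exactly when $K$ has an edge on every circle of $S\setminus J$. Given the vertices of $K$ outside the circles, there are $O(1)$ choices for $K\cap C$ if $C\in J$, and $O(n)$ choices if $C\in S\setminus J$.
\end{quote}
This holds because a heavy circle has no triangle, and a tied point has at most two neighbors on it.

Apply (ii) with $S=T$. The number of cliques with $J=\emptyset$ is exactly
$$P=f\prod_ie_i+g\sum_jn_j\prod_{i\ne j}e_i .$$
Every other clique meets $X_0$. By (i), (ii) and part 3 of Lemma \ref{ltypes}, the number of cliques with $|J|=j\ge2$ is
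$$O\bigl((s^{j+1}+s^jn)\,n^{k-1-j}\bigr)=o(sn^{k-1}).$$
If $J=\{C_i\}$, then $K_J$ has defect at most 2, and by (i) and (ii) there are $O(s^2)$ possibilities for $K_J\setminus Y$. By Lemma \ref{lspecial}, only $O(s^2n^{k-2})$ of these cliques $K$ have $K_J$ non-special. Let $P'$ be the number of cliques with $|J|=1$ and $K_J$ special. Then the total number of $l$-cliques is
\begin{equation}\label{total}
P+P'+o(sn^{k-1}).
\end{equation}
Along a subsequence, one of the following three cases holds.

\medskip
\textbf{Case 1: $T^\perp$ has type A.} Then $P'=0$. Let $m_i$ be the largest odd integer not exceeding $n_i$, so that $e_i\le m_i$. We have
\begin{equation}\label{chain}
P\le\Bigl(|Y|+\sum_j\frac{n_j}{m_j}\Bigr)\prod_im_i\le\Bigl(|Y|+k-1+\sum_j(n_j-m_j)\Bigr)\prod_im_i\le\Phi_k(n-s).
\end{equation}
Adding $s$ to the last factor of an optimal product for $n-s$ shows that $\Phi_k(n)-\Phi_k(n-s)=\Omega(sn^{k-1})$. So \eqref{total} forces $s=0$, and there are exactly $\Phi_k(n)$ cliques. Equality in \eqref{chain} gives $f=|Y|$, $g=1$ and $e_i=m_i=n_i$ for all $i$. This is the structure described in part 2.

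\medskip
In the other two cases we show that there are at most $(n/k)^k+o(n^{k-1})$ cliques. By \eqref{phi}, these cases therefore cannot occur.

\medskip
\textbf{Case 2: $T^\perp$ has type B, and some circle $C_k\subset W$ has $n/k-o(n)$ edges.} Let $\theta$ span the negative line $W\cap C_k^\perp$. Then $V$ is the orthogonal sum of $C_1,\dots,C_k$, $\spn Q$ and $\R\theta$. The $2$-spaces $W_i=C_i\oplus\R\theta$ have no common points, and there are no edges between $W_i\setminus C_i$ and $W_j\setminus C_j$ for $i\ne j$.

Let $Y'$ consist of $Q$ and the points of $X$ in the sets $W_i\setminus C_i$. Let $X'$ be the set of points of $X$ outside $Y'$ and the $k$ circles, and put $s'=|X'|$. Then $s'+|Y'|=o(n)$, and $G(Y')$ has $O(|Y'|+1)$ cliques.

Apply (ii) with $S=\{C_1,\dots,C_k\}$. A clique with $|J|=j\ge2$ must meet $X'$. By (i), the number of these cliques is
$$O\bigl((s'^{\,j}+s'^{\,j-1}(|Y'|+1))\,n^{k-j}\bigr)=o(s'n^{k-1}).$$
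If $J\subset\{C_i\}$, then the part of $K$ in $(S\setminus\{C_i\})^\perp$ has defect at most 1, and this space has type B. By Lemma \ref{ltypes}, $K$ consists of $Q$, an edge of $W_i$, and an edge of each of the other circles. Each $W_i$ has at most $|X\cap W_i|$ edges. So the total number of cliques is at most
$$\prod_{i=1}^k|X\cap W_i|+o(s'n^{k-1})\le\Bigl(\frac{n-s'}k\Bigr)^k+o(s'n^{k-1})\le(n/k)^k .$$

\medskip
\textbf{Case 3: $T^\perp$ has type B, and every circle in $W$ has at most $(1-\beta)n/k$ edges,} where $0<\beta\le1/4$ is a constant. Here $g=0$.

For $i<k$ and a small circle $\Gamma\subset W$, consider the $2$-space $C_i\oplus(W\cap\Gamma^\perp)$. Let $s_{i,\Gamma}$ be the number of points of $X$ in it that are not on $C_i$, and let $t_{i,\Gamma}$ be the number of its edges that are not on $C_i$. A point counted by $s_{i,\Gamma}$ has nonzero components in both summands. So it lies in $X_0$ and determines $i$ and $\Gamma$, and $\sum s_{i,\Gamma}\le s$. Such a point has at most two neighbors on $C_i$. Together with Theorem \ref{thKP} for $2$-spaces, this gives
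$$t_{i,\Gamma}\le3s_{i,\Gamma}\qquad\text{and}\qquad t_{i,\Gamma}\le s_{i,\Gamma}+n_i-e_i .$$

We use the first bound when $e_\Gamma\le n/(4k)$. There are $O(1)$ other circles $\Gamma$, and the sum of their numbers of edges is at most $f+O(1)$. For them we use the second bound. Thus
$$P'\le\sum_i\sum_\Gamma e_\Gamma t_{i,\Gamma}\prod_{j\ne i}e_j\le(1-\beta+o(1))\,s\Bigl(\frac nk\Bigr)^{k-1}+(f+O(1))\sum_i(n_i-e_i)\prod_{j\ne i}e_j .$$
Since $n_i-e_i=o(n)$, the term $O(1)$ contributes $o(n^{k-1})$. Moreover,
$$P+f\sum_i(n_i-e_i)\prod_{j\ne i}e_j\le|Y|\prod_in_i\le\Bigl(\frac{n-s}k\Bigr)^k=\Bigl(\frac nk\Bigr)^k-(1+o(1))\,s\Bigl(\frac nk\Bigr)^{k-1}.$$
Substituting these bounds in \eqref{total}, we get at most $(n/k)^k+o(n^{k-1})$ cliques.

\medskip
Only Case 1 remains, and Theorem \ref{main} is proved. \qed

\end{document}
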